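\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ex}{ex}

\title{A short proof for the Tur\'an number of bordered cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gy\H{o}ri, Kor\'andi, Methuku, Tomon, Tompkins and Vizer proved that the densest $n$-vertex ordered graphs without bordered cycles of length at most $2k$ have $\Theta(n^{1+1/k})$ edges.

We give a simpler, self-contained proof. Their iterated deletion of edges is replaced by the observation that moving a fixed number of places in a list of neighbors is reversible. This gives the upper bound $kn\lceil n^{1/k}\rceil$.

In a separate section we show that the order of magnitude stays the same when only the length $2k$ is forbidden, a question those authors left open.
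\end{abstract}

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C35, 05C38

\section{Introduction}

How many edges can an $n$-vertex graph have if it contains no copy of a given graph $H$? The answer is the \emph{Tur\'an number} $\ex(n,H)$. For even cycles, the basic estimate was obtained by Bondy and Simonovits \cite{BS}.

\begin{theorem}[Bondy--Simonovits]\label{thm:BS}
If $k\ge 2$ is fixed, then $\ex(n,C_{2k})=O(n^{1+1/k})$.
\end{theorem}

Classical constructions attain this bound for $k=2,3,5$. Erd\H{o}s and Simonovits \cite{ES} conjectured that it is attained for every $k$, even by graphs of girth greater than $2k$. The history of the problem is described in \cite{FS}.

\subsection{Ordered graphs and bordered cycles}

We regard an \emph{ordered graph} as a graph on $[n]=\{1,\dots,n\}$ with the natural order. For a family $\mathcal H$ of ordered graphs, $\ex_<(n,\mathcal H)$ is the largest number of edges of a graph on $[n]$ with no order-preserving copy of a member of $\mathcal H$. Pach and Tardos \cite{PT} developed the general theory of this function. They showed that Theorem~\ref{thm:BS} does not extend to individual orderings: some arbitrarily long ordered cycles, with one color class preceding the other, have Tur\'an number $\Omega(n^{4/3})$. Further results on ordered cycles can be found in \cite{MT,T}.

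Following \cite{G}, an ordered cycle is \emph{bordered} if it is bipartite with classes $U$ and $V$, all of $U$ precedes all of $V$, and it contains both the \emph{inner border} $\{\max U,\min V\}$ and the \emph{outer border} $\{\min U,\max V\}$ as edges. The bordered cycles of length $2k$ form the family $\C^B_{2k}$.

We view an edge $xy$ with $x<y$ as the real interval $[x,y]$, and call $y-x$ its \emph{span}. Then \emph{a cycle is bordered whenever one of its edges is contained in all the others, and one contains all the others}. Indeed, if the former is $[a,b]$, then every edge joins a vertex that is at most $a$ to one that is at least $b$, and the two special edges are the borders.

\subsection{Our results}

Our main purpose is to give a simpler proof of the following theorem of Gy\H{o}ri, Kor\'andi, Methuku, Tomon, Tompkins and Vizer \cite{G}.

\begin{theorem}[Gy\H{o}ri et al.]\label{thm:main}
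If $k\ge2$ is fixed, then
\[ \ex_<(n,\C^B_4\cup\C^B_6\cup\dots\cup\C^B_{2k})=\Theta(n^{1+1/k}). \]
\end{theorem}

We show that this number is at most $kn\lceil n^{1/k}\rceil$ for all $n$, and at least $n^{1+1/k}/6$ for $n\ge 2^{k+1}$. Nothing is assumed beyond the basic facts about finite fields.

The only earlier proof of the upper bound that we know of is the one in \cite{G}, which gives $3kn^{1+1/k}$. From it we take the idea of counting zigzag paths, and the observation that such a path is determined by its ends (Claim~\ref{cl:unique}). Most of the work in that proof goes into finding many zigzags. It builds a chain of $k$ subgraphs by repeatedly trimming left and right neighborhoods, records how the trimmed sets interleave and when they are full, and then routes paths through them.

We need none of this. We prescribe how many places each step moves in a list of neighbors, and follow this prescription from every edge at once. The steps are reversible, so the walks never merge, and therefore few of them get stuck. For moves of one place, this is the injection used by F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete \cite[Section~2]{FJKMV}, building on an argument of Perles, to find a zigzag in a convex geometric hypergraph. What we add is that all prescriptions can be treated alike, and that together they give the required count.

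The lower bound is not new. It is the construction of Timmons \cite{T}, also found in \cite{G}. We describe it directly on $[n]$ and include the underlying argument of Bose and Chowla \cite{BC}.

Gy\H{o}ri et al.\ also showed that for $k=3$ the shorter cycles need not be forbidden, and left the case of general $k$ open. With some more work, we settle this as well.

\begin{theorem}\label{thm:single}
If $k\ge2$ is fixed, then $\ex_<(n,\C^B_{2k})=\Theta(n^{1+1/k})$.
\end{theorem}

In particular, this answers the question of Timmons \cite{T} (see \cite[Section~5]{G}), in which all $2k$-cycles having at least one border are forbidden.

\medskip
Sections~\ref{sec:lower} and~\ref{sec:upper} contain the entire proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:single}, which plays no part in that proof, is proved in Section~\ref{sec:single}. Section~\ref{sec:remarks} contains two remarks.

\section{Lower bound construction}\label{sec:lower}

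Let $n\ge 2^{k+1}$, and let $q$ be the largest power of $2$ with $q^k\le n/2$. Then $q>n^{1/k}/3$. Let $\theta$ generate the multiplicative group of $\F_{q^k}$, so that $\theta$ has degree $k$ over $\F_q$. For each $a\in\F_q$ we have $\theta+a\neq0$, so there is a unique $s_a\in[q^k-1]$ with
\[ \theta^{s_a}=\theta+a. \]
Join two vertices of $[n]$ if their distance is one of the $q$ distinct numbers $s_a$. Each $s_a$ gives at least $n/2$ edges, so there are at least $n^{1+1/k}/6$ edges in total.

Suppose that there is a bordered cycle of length $2l\le 2k$. Going around it, we alternate between steps to the right, of spans $s_{a_1},\dots,s_{a_l}$, and steps to the left, of spans $s_{b_1},\dots,s_{b_l}$. The two lists have the same sum, so
\[ (\theta+a_1)\cdots(\theta+a_l)=(\theta+b_1)\cdots(\theta+b_l). \]
The polynomial $\prod_j(X+a_j)-\prod_j(X+b_j)\in\F_q[X]$ has degree less than $k$ and vanishes at $\theta$, so it is zero. Hence the $b_j$ are a permutation of the $a_j$, and every span on the cycle occurs at least twice. But the outer border has a larger span than any other edge of the cycle, a contradiction. \qed

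\section{Upper bound}\label{sec:upper}

Let $G$ be a graph on $[n]$ with $m$ edges and no bordered cycle of length at most $2k$. A \emph{zigzag} is a path $v_0v_1v_2\dots$ with
\[ \dots<v_4<v_2<v_0<v_1<v_3<\cdots. \]
Each edge of a zigzag contains the previous one, and all of them contain the point $v_0+\frac12$.

\begin{claim}\label{cl:unique}
For any vertices $v$ and $w$, at most one zigzag of length $k$ in $G$ leads from $v$ to $w$.
\end{claim}

\begin{proof}
Suppose that $P$ and $Q$ are two such zigzags. Let $x$ be the vertex where they first part, and let $y$ be the next vertex of $P$ that lies on $Q$. Their segments from $x$ to $y$ form a cycle of length at most $2k$. The two edges of this cycle at $x$ both contain $v+\frac12$, so they are nested, and the same holds at $y$. Since the edges grow along both segments, the smaller edge at $x$ is contained in every edge of the cycle, and the larger edge at $y$ contains every edge. So the cycle is bordered, a contradiction.
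\end{proof}

List the neighbors of each vertex in increasing order. Every zigzag $v_0\dots v_k$ has a unique \emph{type}, the sequence of positive integers $(t_1,\dots,t_{k-1})$ defined by the following rule.
\begin{quote}
In the list of $v_i$, the vertex $v_{i+1}$ stands $t_i$ places before $v_{i-1}$ if $i$ is odd, and $t_i$ places after $v_{i-1}$ if $i$ is even.
\end{quote}

\begin{claim}\label{cl:type}
Any ordered graph with $n$ vertices and $m$ edges has at least $m-(t_1+\dots+t_{k-1})n$ zigzags of type $(t_1,\dots,t_{k-1})$.
\end{claim}

\begin{proof}
Start a walk with each of the $m$ edges $v_0v_1$, where $v_0<v_1$, and extend it by the rule for as long as possible. The rule can be run backwards, so for each $i$, different walks have different pairs $(v_{i-1},v_i)$. A walk gets stuck after $i<k$ steps only if $v_{i-1}$ is among the first $t_i$ entries (for $i$ odd) or the last $t_i$ entries (for $i$ even) of the list of $v_i$. There are at most $t_in$ such pairs, hence at most $t_in$ such walks. Every walk that does not get stuck is a zigzag of the given type.
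\end{proof}

Now let $u=\lceil n^{1/k}\rceil$. By Claim~\ref{cl:unique}, $G$ has at most $n^2$ zigzags of length $k$, so some type in $[u]^{k-1}$ occurs at most $n^2/u^{k-1}\le un$ times. By Claim~\ref{cl:type}, it occurs at least $m-(k-1)un$ times. Thus $m\le kun$, and Theorem~\ref{thm:main} is proved. \qed

\section{Forbidding a single length}\label{sec:single}

For Theorem~\ref{thm:single} we grow a tree of zigzags and show that its levels expand. This is the strategy of Bondy and Simonovits \cite{BS} and of Faudree and Simonovits \cite{FaS} for unordered graphs. To set up the tree, we use a one-sided form of the deletion process of \cite{G}.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
The lower bound was proved in Section~\ref{sec:lower}. For the upper bound, let $n$ be large, put $u=\lceil 4k^3n^{1/k}\rceil$, and suppose that a graph $G$ on $[n]$ has more than $kun$ edges and no bordered $2k$-cycle.

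Put $E_k=E(G)$. For $i=k-1,\dots,1$, obtain $E_i$ from $E_{i+1}$ as follows. For each vertex $x$, consider the edges of $E_{i+1}$ with right end $x$ if $i$ is odd, or with left end $x$ if $i$ is even, and delete the $u$ of largest span (or all of them, if there are fewer). Then $|E_1|>un$, so some vertex $v$ is the left end of at least $u$ edges of $E_1$. Call a zigzag of length at most $k$ \emph{good} if it starts at $v$ and its $j$th edge lies in $E_j$ for every $j$. By construction, a good zigzag of length $i$, where $0\le i<k$, has at least $u$ good extensions by one edge.

Color the vertices independently and uniformly with $1,\dots,k$. By Chernoff's inequality, a given good zigzag of length $i<k$ has fewer than $u/(2k)$ good extensions ending in color $i+1$ with probability at most $e^{-u/(8k)}$. There are at most $n^k$ such zigzags, and $n^ke^{-u/(8k)}<1$. So we can fix a coloring in which this happens for none of them.

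We build a tree with root $v$ and levels $V_0=\{v\},V_1,\dots,V_k$, in which all paths from the root are good zigzags. Given $V_i$, let $H_i$ be the set of edges $ab$ such that $a\in V_i$, the vertex $b$ has color $i+1$, and $ab$ extends the tree path from $v$ to $a$ to a good zigzag. Let $V_{i+1}$ consist of these vertices $b$, and attach each of them to the tree by one edge of $H_i$. The colors keep $V_1,\dots,V_k$ disjoint, and no zigzag returns to $v$. Consecutive levels lie on opposite sides of $v+\frac12$, and
\begin{equation}\label{eq:many}
|H_i|\ge \frac{u}{2k}|V_i|.
\end{equation}

\begin{claim}\label{cl:sparse}
For $0\le i<k$, we have $|H_i|\le k^2(|V_i|+|V_{i+1}|)$.
\end{claim}

\begin{proof}
Write $M=|V_i|+|V_{i+1}|$. For $ab\in H_i$ with $a\in V_i$, let $N(a,b)$ be the set of all $a'\in V_i$ such that $a'b$ belongs to $H_i$ and contains $ab$. In particular, $a\in N(a,b)$. The \emph{height} of $ab$ is the least $h\ge0$ such that all vertices of $N(a,b)$ have the same ancestor in $V_{i-h}$, where a vertex counts as its own ancestor. An edge of height $0$ is the largest edge of $H_i$ at its end $b$, so there are at most $M$ of these.

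Let $1\le h\le i$ and $r=k-h$, and suppose that more than $(2r-1)M$ edges have height $h$. Apply Claim~\ref{cl:type} to these edges, with length $2r$ and type $(1,\dots,1)$, reversing the vertex order if $V_i$ lies to the right of $V_{i+1}$. We obtain a path $a_0b_1a_1\dots b_ra_r$ with all $a_j\in V_i$, in which each edge has height $h$ and contains the previous one. As $a_{j-1},a_j\in N(a_{j-1},b_j)$ for every $j$, all the $a_j$ have the same ancestor $x\in V_{i-h}$.

Since $a_rb_r$ has height $h$, the vertices of $N(a_r,b_r)$ all descend from $x$, but not all from the same child of $x$. Choose $a\in N(a_r,b_r)$ so that $a$ and $a_0$ descend from different children of $x$. The vertex $a$ is at least as far from $v+\frac12$ as $a_r$, so it differs from $a_0,\dots,a_{r-1}$.

We now have two internally disjoint paths from $x$ to $a$. One is the tree path. The other is the tree path to $a_0$ followed by $a_0b_1\dots a_{r-1}b_ra$. Together they form a cycle of length $2h+2r=2k$. The edges grow along both paths and all contain $v+\frac12$, so this cycle is bordered, exactly as in the proof of Claim~\ref{cl:unique}. This is a contradiction.

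Summing over the heights gives $|H_i|\le M+\sum_{r=1}^{k-1}(2r-1)M\le k^2M$.
\end{proof}

By \eqref{eq:many} and Claim~\ref{cl:sparse}, for every $i<k$ we have
\[ |V_{i+1}|\ge\Bigl(\frac{u}{2k^3}-1\Bigr)|V_i|>n^{1/k}|V_i|. \]
Hence $|V_k|>n$, which is impossible.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The constant in Section~\ref{sec:upper} improves if we use all types rather than those in $[u]^{k-1}$. Let $d=\lfloor m/n\rfloor$. The sum of $\max\{0,d-t_1-\dots-t_{k-1}\}$ over all types counts the $k$-tuples of positive integers with sum at most $d$, so it equals $\binom dk$. Thus Claim~\ref{cl:type} gives at least $n\binom dk$ zigzags of length $k$. Claim~\ref{cl:unique} allows at most $\binom n2$, because the parity of $k$ decides which end of a zigzag is the smaller one. Therefore
\[ \ex_<(n,\C^B_4\cup\dots\cup\C^B_{2k})\le\bigl((k!/2)^{1/k}+o(1)\bigr)n^{1+1/k}. \]
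For large $k$ this constant is about $k/e$. We do not know whether it can be replaced by an absolute constant.

Our proof of Theorem~\ref{thm:single} gives no control over how the two paths forming the cycle interleave. For this reason it does not settle the conjecture in \cite{G} that every single ordered hexagon in which one color class precedes the other has Tur\'an number $\Theta(n^{4/3})$.

\end{document}
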